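# The closed ideals of operators on $(\bigoplus\ell_1^n)_{c_0}$: $2^{\mathfrak c}$ ideals and a dichotomy for products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=(\bigoplus_n\ell_1^n)_{c_0}$. Laustsen, Odell, Schlumprecht and Zsák asked whether their dichotomy for random matrices holds without independence assumptions. A positive answer would imply that $\mathcal B(X)$ has exactly four closed ideals. We give an explicit counterexample and prove that $\mathcal B(X)$ has exactly $2^{\mathfrak c}$ closed ideals. On the other hand, the product of any two operators in the maximal ideal approximately factors through $c_0$. The analogous results hold for $X^*$. We also prove the random matrix dichotomy assuming only that any two entries from different rows are independent.

## 1. Known and new results

Scalars are real and ideals are two-sided. Put
$$X=\Big(\bigoplus_n\ell_1^n\Big)_{c_0},\qquad X^*=\Big(\bigoplus_n\ell_\infty^n\Big)_{\ell_1}.$$
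Let $\mathcal G(X)$ be the norm closure of the operators on $X$ that factor through $c_0$. Let $\mathcal G(X^*)$ be the norm closure of the operators on $X^*$ that factor through $\ell_1$. For $Y=X$ or $X^*$, put
$$\mathcal M(Y)=\{T\in\mathcal B(Y): I_Y\text{ does not factor through }T\}.$$

For an operator $S$ with finite-dimensional domain, let $\gamma_\infty(S)$ be the infimum of $\|A\|\|B\|$ over factorizations $S=BA$ through some $\ell_\infty^k$. A bounded sequence $(T_m)$ of operators may have the following properties. In the second, the domains are finite-dimensional.

* **(I)** The identities of $\ell_1^k$, $k\in\mathbb N$, factor through members of the sequence with uniformly bounded constants.
* **(II)** For each $\varepsilon>0$ there are $S_m$ with $\|T_m-S_m\|\le\varepsilon$ and $\sup_m\gamma_\infty(S_m)<\infty$.

Let $C:(0,1)\to[1,\infty)$ be a function. Call a subset $D$ of an $L_1$-space *$C$-bounded* if for each $\delta\in(0,1)$ there is $g\ge0$ with
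$$\|g\|_1\le C(\delta),\qquad \|(|u|-g)^+\|_1\le\delta\quad(u\in D).$$
Operators into $L_1$-spaces have *uniform approximate lattice bounds* if the images of their unit balls are $C$-bounded for one function $C$.

### Previous results

Laustsen, Odell, Schlumprecht and Zsák [LOSZ] proved the following.

**(K1)** A bounded sequence of operators from arbitrary Banach spaces into $L_1$ either satisfies (I) or has uniform approximate lattice bounds. By conditional expectation, the same holds for operators into the spaces $\ell_1^n$.

**(K2)** $\mathcal M(X)$ is the unique maximal ideal of $\mathcal B(X)$. It consists of those $T$ for which $T\pi$ is a norm limit of operators factoring through $c_0$, for some quotient map $\pi$ onto $X$. Moreover,
$$\{0\}\subsetneq\mathcal K(X)\subsetneq\mathcal G(X)\subseteq\mathcal M(X)\subsetneq\mathcal B(X),$$
and any further closed ideal lies between $\mathcal G(X)$ and $\mathcal M(X)$.

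**(K3)** Let $T_m:\ell_\infty^m(\ell_1^m)\to L_1$ be a bounded sequence. If, for each $m$, the entries $T_me_{ij}$ are jointly independent and symmetric, then (I) or (II) holds. Here $\|\sum a_{ij}e_{ij}\|=\max_i\sum_j|a_{ij}|$, and $i$ indexes the rows.

Leung [L] treated the dual space.

**(K4)** $\mathcal M(X^*)$ is the unique maximal ideal of $\mathcal B(X^*)$. It consists of those $T$ for which $\iota T$ is a norm limit of operators factoring through $\ell_1$, for some embedding $\iota:X^*\to\ell_\infty$.

The paper [LOSZ] asks whether $\mathcal G(X)=\mathcal M(X)$, and whether (K3) holds for arbitrary entries. To my knowledge both questions have remained open, and no fifth closed ideal was known on $X$ or $X^*$.

Large families of closed ideals are known on other spaces. There are $2^{\mathfrak c}$ on $L_p$ for $1<p\ne2<\infty$ [JS] and on $\ell_p\oplus\ell_q$ for $1<p<q<\infty$ [FSZ]. For $L_1$, see [JPS] and [Na]. None of these spaces embeds into $X$ or $X^*$.

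### New results

**Theorem 1.** Let $Y=X$ or $X^*$. Then $\mathcal B(Y)$ has exactly $2^{\mathfrak c}$ closed ideals. The free filters on $\mathbb N$, ordered by inclusion, order-embed into the closed ideals between $\mathcal G(Y)$ and $\mathcal M(Y)$.

Moreover, $\mathcal B(Z)$ has at least $2^{\mathfrak c}$ closed ideals whenever $Z$ contains a complemented copy of $X$, $X^*$ or $X^{**}$. This applies to $c_0(\ell_1)$, $\ell_1(c_0)$ and $\ell_\infty(\ell_1)$.

So an operator on $X$ that does not factor the identity need not approximately factor through $c_0$. For products of two such operators, the conclusion does hold.

**Theorem 2.** Let $Y=X$ or $X^*$. Then
$$\mathcal G(Y)=\overline{\{ST:S,T\in\mathcal M(Y)\}}.$$
Consequently, each $T\in\mathcal B(Y)$ satisfies exactly one of the following:

1. $I_Y$ factors through $T$.
2. $TAT\in\mathcal G(Y)$ for every $A\in\mathcal B(Y)$.

Theorem 1 rests on the following counterexample to the random matrix problem.

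**Theorem 3.** Let $n$ be a power of $2$ and $m=2^n$. There is an explicit operator $T_n:\ell_\infty^m(\ell_1^n)\to\ell_1^m$ that factors contractively through $\ell_2^n$ and, for all large $n$, satisfies
$$\|T_n-S\|\le\tfrac15\quad\Longrightarrow\quad\gamma_\infty(S)\ge\tfrac1{10}\sqrt n\,e^{-\sqrt{2\log n}}.$$
In particular, there is a sequence of contractions $\ell_\infty^m(\ell_1^m)\to L_1$ satisfying neither (I) nor (II). It can be chosen so that the entries within each row are independent and symmetric.

The power $n^{1/2}$ is optimal, because every contraction on $\ell_\infty^m(\ell_1^n)$ has $\gamma_\infty\le\sqrt n$.

Finally, we weaken the hypotheses of (K3).

**Theorem 4.** Let $T_m:\ell_\infty^m(\ell_1^m)\to L_1$ be a bounded sequence. Suppose that $T_me_{ij}$ and $T_me_{i'j'}$ are independent whenever $i\ne i'$. Then (I) or (II) holds.

Thus pairwise independence across rows suffices. Neither symmetry nor any condition within a row is needed.

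## 2. Standard tools

The quantity $\gamma_\infty$ is a norm with the ideal property. It is unchanged if we allow factorizations through $c_0$, $C(K)$ or $L_\infty$. We have $\gamma_\infty(I_{\ell_1^n})\le n$. For a diagonal operator between finite $\ell_\infty$-sums,
$$\gamma_\infty\Big(\bigoplus_iS_i\Big)\le\max_i\gamma_\infty(S_i).\tag{1}$$
If $S$ maps into $L_1$ and $|Sz|\le g$ on the unit ball, then $\gamma_\infty(S)\le\|g\|_1$, by division and multiplication by $g$.

We use Grothendieck's theorem, with Krivine's bound $K_G<2$, and Pietsch's factorization theorem [DJT]. For an operator $u$ from $\ell_1^n$ into a Hilbert space, they give
$$\sum_l\|uz_l\|\le2\|u\|\max_\pm\Big\|\sum_l\pm z_l\Big\|,\qquad\gamma_\infty(u)\le2\|u\|.\tag{2}$$

Write $|\cdot|$ for the Euclidean norm. Suppose each of $u_1,\dots,u_M$ is uniformly distributed on $\{\pm1\}^n$, with arbitrary dependence, and $v_1,\dots,v_M$ are fixed vectors with $|v_l|\le1$. The usual subgaussian estimate gives
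$$\mathbb E\max_{l\le M}|\langle u_l,v_l\rangle|\le\sqrt{2\log(2M)}.\tag{3}$$

Let $x'$ be a standard Gaussian vector in $\mathbb R^n$. For $0<\rho<1$, the Ornstein–Uhlenbeck operator is
$$(N_\rho\xi)(x)=\mathbb E\,\xi\big(\rho x+\sqrt{1-\rho^2}\,x'\big).$$
It is self-adjoint on Gaussian $L_2$ and commutes with orthogonal changes of variables. Nelson's hypercontractive inequality [Ne] states that
$$\|N_\rho\xi\|_2\le\|\xi\|_{1+\rho^2}.\tag{4}$$

## 3. The counterexample

The use of Hadamard bases together with hypercontractivity is inspired by the Khot–Vishnoi construction [KV] and its applications to Bell inequalities [BRSW, PY]. Here we need an estimate that survives perturbations of a fixed size.

Let $n\ge2$ be a power of $2$. Let $W$ be an orthogonal $n\times n$ matrix with entries $\pm n^{-1/2}$. Give $\Omega=\{\pm1\}^n$ the uniform probability. For $\omega\in\Omega$, put
$$U_\omega=W\operatorname{diag}(\omega),\qquad u_{\omega,j}=\sqrt n\,U_\omega^{\mathsf T}e_j.$$
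For fixed $\omega$, the vectors $u_{\omega,j}$ are orthogonal. For fixed $j$, the vector $u_{\omega,j}$ is uniformly distributed on $\Omega$.

Set $E_n=\ell_\infty(\Omega;\ell_1^n)$, $F_n=L_1(\Omega)$ and $\lambda_n=\sqrt{2\log(2n)}$. Define $Q_n:E_n\to\ell_2^n$ and $J_n:\ell_2^n\to F_n$ by
$$Q_nf=\frac1{\lambda_n}\mathbb E_\omega\sum_jf_j(\omega)u_{\omega,j},\qquad(J_nv)(\theta)=\langle v,\theta\rangle.$$
By (3), $\|Q_n\|\le1$, and clearly $\|J_n\|\le1$. Our operator is
$$T_n=J_nQ_n.$$

### A separating functional

For $y\in\mathbb R^n$, let $\phi_j(y)=\operatorname{sgn}(y_j)$ if $|y_j|>|y_i|$ for all $i\ne j$, and let $\phi_j(y)=0$ otherwise. Write $\phi=(\phi_j)_{j\le n}$. For $x\in\mathbb R^n$, put
$$f_x(\omega)=\phi(U_\omega x),\qquad h_x(\theta)=\sin\big(\langle x,\theta\rangle/\sqrt n\big).$$
These lie in the unit balls of $E_n$ and $F_n^*=L_\infty(\Omega)$, respectively. With $x$ standard Gaussian, define
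$$\Phi_n(S)=\mathbb E_x\langle Sf_x,h_x\rangle\qquad(S:E_n\to F_n).$$
Then $|\Phi_n(S)|\le\|S\|$.

**Lemma 5.** $\liminf_n\Phi_n(T_n)\ge1/2$.

*Proof.* For fixed $\omega$ and $\theta$, substitute $y=U_\omega x$ and put $a=U_\omega\theta/\sqrt n$. Then $|a|=1$, and
$$\Phi_n(T_n)=\frac n{\lambda_n}\,\mathbb E_{\omega,\theta}\,\mathbb E_y\,\langle\phi(y),a\rangle\sin\langle y,a\rangle.$$
Each $na_j$ is a sum of $n$ independent signs. Hence $\mathbb E\sum_ja_j^4\le3/n$.

Fix $a$ and put $M=\max_i|y_i|$. The index $j$ attaining this maximum is uniformly distributed and independent of $M$. Condition on $j$ and $y_j$. The other coordinates are then independent standard Gaussians conditioned to lie in $[-M,M]$. So $\zeta=\sum_{i\ne j}a_iy_i$ is symmetric with variance at most $1$. The conditional expectation $c$ of $\cos\zeta$ therefore lies in $[1/2,1]$.

The conditional expectation of the integrand is
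$$c\,a_j\sin(a_jM)\ge\tfrac12a_j^2M-\tfrac16a_j^4M^3.$$
Averaging gives
$$\Phi_n(T_n)\ge\frac1{2\lambda_n}\Big(\mathbb EM-\frac{\mathbb EM^3}n\Big).$$
Finally, $\mathbb EM\sim\sqrt{2\log n}$ and $\mathbb EM^3\le(\sum_i\mathbb Ey_i^6)^{1/2}=\sqrt{15n}$. ∎

**Lemma 6.** Put $\delta_n=2n^{-1/2}e^{\sqrt{2\log n}}$. Then $|\Phi_n(S)|\le\delta_n\gamma_\infty(S)$ for all $S:E_n\to F_n$.

*Proof.* Define $V:F_n\to E_n$ by $Vu=\mathbb E_x\langle u,h_x\rangle f_x$. Then $\Phi_n(S)=\operatorname{tr}(SV)$. We factor $V$ through the Gaussian space $H=L_2(\mathbb R^n)$.

Let $\rho^2=(2\log n)^{-1/2}$ and $\xi_\theta(x)=\sin\big(\langle x,\theta\rangle/(\rho\sqrt n)\big)$. The formula for the Gaussian characteristic function gives
$$h_x(\theta)=e^{(\rho^{-2}-1)/2}(N_\rho\xi_\theta)(x).$$
Hence $V=V_2V_1$, where $V_1:F_n\to H$ and $V_2:H\to E_n$ are given by
$$V_1u=e^{(\rho^{-2}-1)/2}\,\mathbb E_\theta\,u(\theta)\xi_\theta,\qquad V_2\xi=\mathbb E_x(N_\rho\xi)(x)f_x.$$
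Clearly $\|V_1\|\le e^{1/(2\rho^2)}$. Also,
$$(V_2\xi)_j(\omega)=\langle\xi,(N_\rho\phi_j)\circ U_\omega\rangle_H.$$

The function $\phi_j$ is odd in the $j$th variable and even in every other variable. The same holds for $N_\rho\phi_j$, so these $n$ functions are orthogonal. Since $|\phi_j|$ is the indicator of a set of measure $1/n$, inequality (4) gives
$$\|N_\rho\phi_j\|_2\le n^{-1/(1+\rho^2)}\le n^{-1+\rho^2}.$$
Bessel's inequality and Cauchy–Schwarz, applied for each $\omega$, yield $\|V_2\|\le n^{-1/2+\rho^2}$. Therefore
$$\|V_1\|\|V_2\|\le n^{-1/2}\exp\Big(\frac1{2\rho^2}+\rho^2\log n\Big)=\frac{\delta_n}2.$$

Now let $S=BA$ with $A:E_n\to\ell_\infty^k$ and $B:\ell_\infty^k\to F_n$. By (2),
$$|\operatorname{tr}(SV)|=|\operatorname{tr}(AV_2V_1B)|\le\|A\|\|V_2\|\sum_{l\le k}\|V_1Be_l\|\le\delta_n\|A\|\|B\|.\qquad∎$$

**Proof of Theorem 3.** For large $n$ we have $\Phi_n(T_n)\ge2/5$. If $\|T_n-S\|\le1/5$, then $1/5\le\Phi_n(S)\le\delta_n\gamma_\infty(S)$. This is the stated estimate, and it rules out (II).

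Property (I) fails because the $T_n$ factor uniformly through Hilbert spaces and the identities of $\ell_1^k$ do not. Both conclusions persist after we pad the matrices with zeros and identify $F_n$ with a $1$-complemented subspace of $L_1$.

For the last assertion, let $g$ be a standard Gaussian vector and put $T_n'f=\langle Q_nf,g\rangle$. This operator also factors contractively through $\ell_2^n$. Its entries in row $\omega$ are independent centred Gaussians, because the $u_{\omega,j}$ are orthogonal. Finally,
$$\sqrt{\pi/2}\;\mathbb E\big(T_n'f\mid\operatorname{sgn}g=\theta\big)=(T_nf)(\theta).$$
So (II) for $(T_n')$ would imply (II) for $(T_n)$. ∎

### Compressions of small rank

The next lemma will show that $T_n$ cannot be recovered from operators $T_{n'}$ with $n'$ much larger than $n$.

**Lemma 7.** Let $P$ be an orthogonal projection on $\ell_2^n$ of rank $r$, where $5^r\le2n$. Then $\gamma_\infty(PQ_n)\le6$.

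*Proof.* Put $w(\omega)=\max_j|Pu_{\omega,j}|$. The unit sphere of the range of $P$ has a $1/2$-net $\mathcal N$ with at most $5^r$ elements, and $|Pu|\le2\max_{v\in\mathcal N}|\langle u,v\rangle|$. By (3),
$$\mathbb Ew\le2\sqrt{2\log(2n5^r)}\le2\sqrt2\,\lambda_n.$$

The map $f\mapsto wf$ from $E_n$ to $L_1(\Omega;\ell_1^n)$ has norm at most $\mathbb Ew$. Follow it by
$$z\longmapsto\frac1{\lambda_n}\mathbb E_\omega\sum_jz_j(\omega)\frac{Pu_{\omega,j}}{w(\omega)},$$
with the convention $0/0=0$. The composition is $PQ_n$. The second map goes from a finite-dimensional $\ell_1$-space to a Hilbert space and has norm at most $1/\lambda_n$. By (2), $\gamma_\infty(PQ_n)\le4\sqrt2<6$. ∎

## 4. Proof of Theorem 1

We separate diagonal operators by means of functionals, following the general scheme of [FSZ].

Choose a power of two $n_1\ge8$ such that $\Phi_n(T_n)\ge2/5$ for all powers of two $n\ge n_1$. Put $n_{k+1}=8^{2^{n_k}}$. Then
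$$\eta_k:=\delta_{n_k}n_{k-1}\longrightarrow0.$$
For an operator $S:Y\to Z$ between arbitrary Banach spaces, define
$$\nu_k(S)=\sup\big\{|\Phi_{n_k}(ASB)|:\ B:E_{n_k}\to Y,\ A:Z\to F_{n_k},\ \|A\|,\|B\|\le1\big\}.$$
This is a seminorm, and
$$\nu_k(S)\le\|S\|,\qquad\nu_k(USV)\le\|U\|\,\nu_k(S)\,\|V\|.\tag{5}$$
By Lemma 6,
$$\nu_k(S)\to0\quad\text{if $S$ factors through $c_0$ or $\ell_\infty$}.\tag{6}$$

**Lemma 8.** $\nu_k(S^{**})=\nu_k(S)$.

*Proof.* The inequality $\ge$ is immediate. For the converse, recall that $\mathcal B(G,Y)^{**}=\mathcal B(G,Y^{**})$ isometrically when $G$ is finite-dimensional [D]. By Goldstine's theorem, every contraction $G\to Y^{**}$ is a pointwise weak* limit of contractions $G\to Y$.

Let $B:E_{n_k}\to Y^{**}$ and $A:Z^{**}\to F_{n_k}$ be contractions. Apply the preceding fact to $B$ and to $A^*$. We obtain contractions $B_\beta:E_{n_k}\to Y$ and $A_\alpha:Z\to F_{n_k}$ such that $B_\beta\to B$ pointwise weak* and $A_\alpha^{**}\to A$ pointwise. Then
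$$AS^{**}B=\lim_\alpha\lim_\beta A_\alpha SB_\beta$$
in the finite-dimensional space $\mathcal B(E_{n_k},F_{n_k})$. ∎

The spaces $E=(\bigoplus_kE_{n_k})_{c_0}$ and $F=(\bigoplus_kF_{n_k})_{c_0}$ are $c_0$-sums of finite-dimensional $\ell_1$-spaces. So both are isometric to $1$-complemented subspaces of $X$. For $L\subseteq\mathbb N$, put
$$D_L=\bigoplus_k\mathbf 1_L(k)\,T_{n_k}:E\to F.$$
We also regard $D_L$ as an operator on $X$. By (5), this does not change $\nu_k(D_L)$.

**Lemma 9.** If $k\in L$, then $\nu_k(D_L)\ge2/5$. If $k\notin L$ and $k\ge2$, then $\nu_k(D_L)\le\eta_k$.

*Proof.* For the first assertion, use the $k$th coordinate inclusion and projection.

Suppose $k\notin L$, and let $B:E_{n_k}\to E$ and $A:F\to F_{n_k}$ be contractions. Since $B$ has finite rank, $D_{L\cap[1,N]}B\to D_LB$ in norm as $N\to\infty$. So we may assume that $L$ is finite.

Let $A_l$ be the restriction of $A$ to $F_{n_l}$. For $l>k$, let $P_l$ be the orthogonal projection onto $(\ker A_lJ_{n_l})^\perp$. Its rank $r$ is at most $\dim F_{n_k}=2^{n_k}$, so $5^r\le n_l$. Put $S_l=J_{n_l}P_lQ_{n_l}$. Then $A_lS_l=A_lT_{n_l}$, and Lemma 7 gives $\gamma_\infty(S_l)\le6$.

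For $l<k$, put $S_l=T_{n_l}$. By (1), $\gamma_\infty(S_l)\le\gamma_\infty(I_{E_{n_l}})\le n_{k-1}$.

Now $AD_LB=A(\bigoplus_{l\in L}S_l)B$. By (1), $\gamma_\infty(AD_LB)\le n_{k-1}$. Lemma 6 completes the proof. ∎

**Proof of Theorem 1.** Let $\mathcal F$ be a free filter, that is, a proper filter on $\mathbb N$ containing the cofinite sets. Put
$$\mathcal J_{\mathcal F}=\{S\in\mathcal B(X):\lim_{k\to\mathcal F}\nu_k(S)=0\}.$$
By (5) and (6), this is a closed ideal containing $\mathcal G(X)$. Lemma 9 gives
$$D_L\in\mathcal J_{\mathcal F}\iff\mathbb N\setminus L\in\mathcal F.\tag{7}$$
In particular, $D_{\mathbb N}\notin\mathcal J_{\mathcal F}$. So $\mathcal J_{\mathcal F}$ is proper, and it lies in $\mathcal M(X)$ by (K2).

By the definition and (7), $\mathcal J_{\mathcal F}\subseteq\mathcal J_{\mathcal F'}$ if and only if $\mathcal F\subseteq\mathcal F'$. There are $2^{\mathfrak c}$ free ultrafilters on $\mathbb N$, so there are at least $2^{\mathfrak c}$ closed ideals.

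On $X^*$, use the seminorms $S\mapsto\nu_k(S^*)$, the operators $D_L^*$, and (K4). On $X^{**}$, use $\nu_k$ and $D_L^{**}$. Lemma 8 gives (7) in both cases.

Suppose $Y$ is one of these three spaces, and $i:Y\to Z$ and $q:Z\to Y$ satisfy $qi=I_Y$. For $D\in\mathcal B(Y)$, the operators $D$ and $iDq$ factor through each other. By (5), the same construction therefore gives $2^{\mathfrak c}$ closed ideals in $\mathcal B(Z)$.

Finally, $X$ and $X^*$ are separable. Their operator algebras have cardinality $\mathfrak c$, so they have at most $2^{\mathfrak c}$ closed ideals. ∎

## 5. Proof of Theorem 2

The first lemma is a form of the symmetrization argument from the theory of Glivenko–Cantelli classes.

**Lemma 10.** Let $s_1,\dots,s_N$ be real functions on a finite probability space. Let $\tau_1,\dots,\tau_k$ be independent samples from that space, and let $\sigma_1,\dots,\sigma_k$ be independent random signs, independent of the samples. Put
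$$w=\mathbb E\max_t|s_t|,\qquad r=\mathbb E\max_t\Big|\frac1k\sum_l\sigma_ls_t(\tau_l)\Big|.$$
For each $\delta>0$ there is a map $\psi:\{1,\dots,N\}\to\{1,\dots,N\}$ taking at most $(1+2/\delta)^k$ values such that
$$\max_t\mathbb E|s_t-s_{\psi(t)}|\le\delta w+8r.$$

*Proof.* Define the random variables
$$\widehat w=\frac1k\sum_l\max_t|s_t(\tau_l)|,\qquad\Delta=\max_{t,u}\Big|\mathbb E|s_t-s_u|-\frac1k\sum_l|s_t-s_u|(\tau_l)\Big|.$$
Apply symmetrization [LT, Lemma 6.3], and then the contraction principle [LT, Theorem 4.12] for the function $|\cdot|$. This gives
$$\mathbb E\Delta\le2\,\mathbb E\max_{t,u}\Big|\frac1k\sum_l\sigma_l|s_t-s_u|(\tau_l)\Big|\le4\,\mathbb E\max_{t,u}\Big|\frac1k\sum_l\sigma_l(s_t-s_u)(\tau_l)\Big|\le8r.$$
So we can fix a sample with $\delta\widehat w+\Delta\le\delta w+8r$.

Equip $\mathbb R^k$ with the norm $\frac1k\sum_l|v_l|$. The vectors $(s_t(\tau_l))_{l\le k}$ lie in the ball of radius $\widehat w$. By volume comparison, at most $(1+2/\delta)^k$ of them form a $\delta\widehat w$-net for the whole collection. Let $\psi(t)$ index a nearest member of this net. Then $\mathbb E|s_t-s_{\psi(t)}|\le\delta\widehat w+\Delta$. ∎

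**Proposition 11.** For each function $C:(0,1)\to[1,\infty)$ and each $\varepsilon\in(0,1)$ there is $K<\infty$ with the following property.

Let $Z=(\bigoplus_{i\le m}\ell_1^{N_i})_{\ell_\infty}$. Let $S:Z\to\ell_1^N$ be a contraction such that $S(B_Z)$ is $C$-bounded. Let $D\subseteq Z$ be a set whose projection onto each summand $\ell_1^{N_i}$ is $C$-bounded. Then there is $R\in\mathcal B(Z)$ with
$$\gamma_\infty(R)\le K,\qquad\sup_{z\in D}\|S(I-R)z\|\le3\varepsilon.$$

*Proof.* Put $\delta=\varepsilon/(17C(\varepsilon))$. Choose an integer $k\ge(C(\delta)/\delta)^2$, and put $K=(1+2/\delta)^k$.

Call $R$ *elementary* if $Re_{i,t}=e_{i,\psi_i(t)}$, where each map $\psi_i$ takes at most $K$ values. The $i$th block of such an operator factors contractively through an $\ell_1$-space of dimension at most $K$. By (1), $\gamma_\infty(R)\le K$. The same bound holds on the convex hull $\mathcal R$ of the finitely many elementary operators.

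We prove the following claim.

> For each probability on a finite set $\Gamma\subseteq D\times B_{\ell_\infty^N}$, some elementary $R$ satisfies $\mathbb E_{(z,h)}\langle S(I-R)z,h\rangle\le3\varepsilon$.

Given the claim, von Neumann's minimax theorem yields, for each finite $\Gamma$, an $R\in\mathcal R$ with $\langle S(I-R)z,h\rangle\le3\varepsilon$ for all $(z,h)\in\Gamma$. The proposition then follows from the compactness of $\mathcal R$.

To prove the claim, define functions on $\Gamma$ by $s_{i,t}(z,h)=\langle Se_{i,t},h\rangle$. Let $w_i$ and $r_i$ be the quantities of Lemma 10 for the family $(s_{i,t})_t$. Since $\|S^*h\|=\sum_i\max_t|s_{i,t}|$, we have $\sum_iw_i\le1$.

Let $g$ witness the $C$-boundedness of $S(B_Z)$ at level $\delta$. Then
$$\|S^*b\|\le\langle g,|b|\rangle+\delta\qquad(\|b\|_\infty\le1).$$
Apply this to $b=\frac1k\sum_l\sigma_lh_l$, where $(z_l,h_l)$ are the samples. Each coordinate of $b$ has expected absolute value at most $k^{-1/2}$. Hence
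$$\sum_ir_i=\mathbb E\|S^*b\|\le C(\delta)k^{-1/2}+\delta\le2\delta.$$
Lemma 10 now gives maps $\psi_i$, each with at most $K$ values, such that
$$\sum_i\max_t\mathbb E|s_{i,t}-s_{i,\psi_i(t)}|\le17\delta.$$

Let $R$ be the corresponding elementary operator. Let $g_i$ witness the $C$-boundedness of the $i$th projection of $D$ at level $\varepsilon$. Using $|z_{i,t}|\le g_i(t)+(|z_{i,t}|-g_i(t))^+$, we obtain
$$\begin{aligned}
\mathbb E\langle S(I-R)z,h\rangle&=\mathbb E\sum_{i,t}z_{i,t}(s_{i,t}-s_{i,\psi_i(t)})\\
&\le\sum_{i,t}g_i(t)\,\mathbb E|s_{i,t}-s_{i,\psi_i(t)}|+2\varepsilon\sum_iw_i\\
&\le17\delta\,C(\varepsilon)+2\varepsilon=3\varepsilon.\qquad∎
\end{aligned}$$

Let $p_n:X\to\ell_1^n$ be the coordinate projections and $j_n:\ell_\infty^n\to X^*$ the coordinate inclusions.

**Lemma 12.** If $T\in\mathcal M(X)$, then the operators $p_nT$ have uniform approximate lattice bounds. If $T\in\mathcal M(X^*)$, then so do the operators $(Tj_n)^*$.

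*Proof.* This is implicit in [LOSZ] and [L]. By (K1), it suffices to exclude (I).

In the first case, (I) would make the identities of $\ell_1^k$ factor uniformly through $T$. By the lifting property they would factor uniformly through $T\pi$, with $\pi$ as in (K2). By a small perturbation they would factor uniformly through $c_0$. Dualizing, the spaces $\ell_\infty^k$ would embed uniformly in $\ell_1$, which contradicts cotype $2$.

In the second case, taking adjoints in (I) would make the identities of $\ell_\infty^k$ factor uniformly through $T$. By the extension property they would factor uniformly through $\iota T$, with $\iota$ as in (K4), and hence through $\ell_1$. This gives the same contradiction. ∎

**Proof of Theorem 2.** Let $S,T\in\mathcal M(Y)$ be contractions. We show that $ST\in\mathcal G(Y)$.

*The case $Y=X$.* By [LOSZ, Lemma 1.2], an arbitrarily small compact perturbation of $S$ has a block matrix with finitely supported rows and columns. Since $\mathcal K(X)\subseteq\mathcal G(X)$, we may assume, after rescaling, that $S$ has this form.

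Choose one function $C$ that works in Lemma 12 for both $S$ and $T$. Fix $\varepsilon\in(0,1)$, and let $K$ be given by Proposition 11.

Let $\Lambda_m$ be the support of the $m$th row of $S$, and put $Z_m=(\bigoplus_{i\in\Lambda_m}\ell_1^i)_{\ell_\infty}$. Let $q_m:X\to Z_m$ be the coordinate projection, and let $S_m$ be the restriction of $p_mS$ to $Z_m$. Each $i$ belongs to only finitely many $\Lambda_m$. So $q=(q_m)_m$ is a contraction from $X$ into $(\bigoplus_mZ_m)_{c_0}$, and $S=(\bigoplus_mS_m)q$.

Apply Proposition 11 to $S_m$ and $D=q_mT(B_X)$, obtaining $R_m$. Then
$$\Big\|ST-\Big(\bigoplus_mS_m\Big)\Big(\bigoplus_mR_m\Big)qT\Big\|\le3\varepsilon.$$
The operator $\bigoplus_mR_m$ factors through $c_0$, because $\gamma_\infty(R_m)\le K$ for all $m$. Hence $ST\in\mathcal G(X)$.

*The case $Y=X^*$.* Choose $C$, $\varepsilon$ and $K$ in the same way, and fix $n$. Put $Z=(\bigoplus_{i\le N}\ell_1^i)_{\ell_\infty}$. Let $p:X^*\to Z^*$ and $j:Z^*\to X^*$ be the coordinate projection and inclusion. Take $N$ so large that $\|(I-jp)Tj_n\|\le\varepsilon$.

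Apply Proposition 11 to the operator $(pTj_n)^*:Z\to\ell_1^n$ and the set $D=(Sj)^*(B_{X^{**}})$. The $i$th projection of $D$ is $(Sj_i)^*(B_{X^{**}})$, so the hypotheses hold. Taking adjoints gives
$$\|STj_n-SjR^*pTj_n\|\le4\varepsilon.$$
Here $R^*$ factors through $\ell_1$ with constant at most $K+1$, independently of $n$. Since $X^*$ is an $\ell_1$-sum, these approximations of the operators $STj_n$ assemble into one operator on $X^*$. It is within $4\varepsilon$ of $ST$ and factors through $\ell_1(\ell_1)=\ell_1$. Hence $ST\in\mathcal G(X^*)$.

*The reverse inclusion.* The space $c_0$ is complemented in $X$, and $\ell_1$ is complemented in $X^*$. So an operator on $Y$ that factors through the relevant space is a product of two such operators on $Y$. Both factors lie in $\mathcal G(Y)\subseteq\mathcal M(Y)$.

*The dichotomy.* If $T\in\mathcal M(Y)$, then $T(AT)\in\mathcal G(Y)$ for all $A$. If instead $UTV=I_Y$, then $U(TVUT)V=I_Y$, so $T(VU)T\notin\mathcal G(Y)$. ∎

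**Corollary 13.**

(a) For $Y=X$ or $X^*$, the Jacobson radical of $\mathcal B(Y)/\mathcal G(Y)$ is $\mathcal M(Y)/\mathcal G(Y)$. It is nonzero and its square is zero.

(b) The closed ideals $\mathcal J$ of $\mathcal B(X)$ with $\overline{\mathcal J^2}=\mathcal J$ are exactly $\{0\}$, $\mathcal K(X)$, $\mathcal G(X)$ and $\mathcal B(X)$.

*Proof.* (a) The ideal $\mathcal M(Y)/\mathcal G(Y)$ is nonzero by Theorem 1 and has square zero by Theorem 2. So it is contained in the radical. It is also maximal, so it equals the radical.

(b) Rank-one operators are products of rank-one operators, and $X$ has a basis. Operators factoring through $c_0$ are products of two such operators. So the four listed ideals have the property. By (K2), any other closed ideal satisfies $\mathcal G(X)\subsetneq\mathcal J\subseteq\mathcal M(X)$. Then $\overline{\mathcal J^2}=\mathcal G(X)\ne\mathcal J$. ∎

## 6. Proof of Theorem 4

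As in the proof of (K3), we split the entries into bounded parts and tails. The two parts are treated differently here.

We may assume $\|T_m\|\le1$. By (K1), we may also assume that the $T_m$ have uniform approximate lattice bounds, and we must prove (II). Fix $m$, and write $T=T_m$ and $T_{ij}=Te_{ij}$. All constants below are independent of $m$.

**Step 1: moment estimates.** Choose any one entry $Y_i=T_{i,j_i}$ from each row. Then $\mathbb E|\sum_i\sigma_iY_i|\le1$ for all signs $\sigma_i$. Averaging over signs and using Khintchine's inequality, we get
$$\mathbb E\max_i|Y_i|\le1,\qquad\mathbb E\Big(\sum_iY_i^2\Big)^{1/2}\le\sqrt2.$$

Let $a\ge6$, $\Xi=\sum_i\min(Y_i^2/a^2,1)$ and $\mu=\mathbb E\Xi$. Pairwise independence gives $\mathbb E\Xi^2\le\mu^2+\mu$. By Hölder's inequality,
$$\mu^3\le(\mathbb E\Xi^{1/2})^2\,\mathbb E\Xi^2\le2a^{-2}(\mu^2+\mu).$$
This gives first $\mu\le3$ and then $\mu\le3/a$. Thus
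$$\sum_i\mathbb E\min(Y_i^2,a^2)\le3a,\qquad\sum_i\mathbb P(|Y_i|>a)\le3/a.\tag{8}$$

Put $A_i=\{|Y_i|>a\}$. Pointwise,
$$\max_i|Y_i|\ge\sum_i|Y_i|\mathbf 1_{A_i}\Big(1-\sum_{i'\ne i}\mathbf 1_{A_{i'}}\Big).$$
Take expectations and use pairwise independence and (8). We obtain
$$\sum_i\mathbb E|Y_i|\mathbf 1_{A_i}\le2.\tag{9}$$

**Step 2: the tails.** Fix $\varepsilon\in(0,1)$. There are a constant $C_0$ and a function $g\ge0$ with $\|g\|_1\le C_0$ such that $\mathbb E(|Tz|-g)^+\le\varepsilon/2$ whenever $\|z\|\le1$. Pointwise, $\max_i|Y_i|\le\mathbb E_\sigma|\sum_i\sigma_iY_i|$. So Jensen's inequality gives, for every choice $(j_i)$,
$$\mathbb E\big(\max_i|T_{i,j_i}|-g\big)^+\le\varepsilon/2.\tag{10}$$

Choose an integer $k\ge2(C_0+1)/\varepsilon$ and put $a=6k^2$. Let $R$ be the operator with entries $R_{ij}=T_{ij}\mathbf 1_{\{|T_{ij}|>a\}}$. By (9), $\|R\|\le2$.

In each row $i$, make $k$ greedy choices, with repetitions allowed. Start with $g_i^0=0$. At stage $s$, choose $j_i^s$ to maximize $\mathbb E(|R_{ij}|-g_i^{s-1})^+$ over $j$, and put $g_i^s=\max(g_i^{s-1},|R_{i,j_i^s}|)$. Write
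$$g_i=g_i^k,\qquad d_i=\max_j\mathbb E(|R_{ij}|-g_i)^+.$$
Each stage increases the expectation by at least $d_i$. Hence $kd_i\le\mathbb Eg_i$.

Pointwise,
$$\sum_ig_i\le\max_ig_i+\sum_{i\ne i'}g_i\mathbf 1_{\{g_{i'}>0\}}.$$
By (10), applied to each of the $k$ choices $(j_i^s)_i$, the first term has expectation at most $C_0+k\varepsilon/2$. By pairwise independence, (8) and (9), the second has expectation at most
$$\sum_{s,t\le k}\ \sum_{i\ne i'}\mathbb E|R_{i,j_i^s}|\;\mathbb P\big(|T_{i',j_{i'}^t}|>a\big)\le k^2\cdot2\cdot\frac3a=1.$$
Therefore $\sum_i\mathbb Eg_i\le k\varepsilon$ and $\sum_id_i\le\varepsilon$.

Let $R'$ be the operator whose entry $R'_{ij}$ is $R_{ij}$ truncated to $[-g_i,g_i]$. Then $|R'z|\le\sum_ig_i$ on the unit ball. Consequently,
$$\|R-R'\|\le\sum_id_i\le\varepsilon,\qquad\gamma_\infty(R')\le k\varepsilon.$$

**Step 3: the bounded parts.** Put $B=T-R$, so that $\|B\|\le3$. The operator $z\mapsto(\mathbb EBz)\mathbf 1$ has rank at most one, so its $\gamma_\infty$-norm is at most $3$. Subtract it from $B$ and call the result $B^0$.

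Each entry $B^0_{ij}$ is a bounded, centred function of $T_{ij}$. So the spaces $H_i=\operatorname{span}_jB^0_{ij}$ are mutually orthogonal in $L_2$. Put $b_i=\max_j\|B^0_{ij}\|_2$. By (8), $\sum_ib_i^2\le3a$.

The $i$th row of $B^0$ is an operator $\ell_1^m\to H_i$ of norm $b_i$. By (2), it factors as $V_iU_i$ through some $\ell_\infty^{N_i}$, with $\|U_i\|\le1$ and $\|V_i\|\le3b_i$, where $V_i$ maps into $H_i$. By orthogonality, the map $(v_i)\mapsto\sum_iV_iv_i$ from the $\ell_\infty$-sum into $L_2$ has norm at most $3\sqrt{3a}$. The inclusion of $L_2$ into $L_1$ is a contraction, so $\gamma_\infty(B^0)\le3\sqrt{3a}$.

Thus $S=B+R'$ satisfies
$$\|T-S\|\le\varepsilon,\qquad\gamma_\infty(S)\le3+3\sqrt{3a}+k\varepsilon.$$
This bound is independent of $m$, which proves (II). ∎
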